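\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{thm}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\sO}{\mathscr O}
\newcommand{\sR}{\mathscr R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}

\begin{document}

\title{Non-Cohen-Macaulay canonical singularities of small dimension}
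\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
By a theorem of Elkik \cite{Elk81}, canonical singularities in characteristic $0$ are
Cohen-Macaulay. This fails in characteristic $p>0$. Kov\'acs \cite{Kov18} showed that
in characteristic $2$ the anticanonical cone over a certain Fano sixfold is a
$7$-dimensional isolated canonical singularity which has a resolution and an
invertible canonical sheaf, but is not Cohen-Macaulay. He asked for such examples in
smaller dimensions and in other characteristics.

For $p\leq5$ the smallest dimension of a non-Cohen-Macaulay canonical singularity is
now known to be $3$: Totaro constructed terminal threefold examples in
\cite{Tot19,Tot24}. For $p\geq7$ it is at least $4$ by a theorem of Arvidsson,
Bernasconi and Lacini \cite{ABL22}, which sharpens a result of Hacon and Witaszek
\cite{HW19}. In this range the best upper bound we know of is due to Yasuda
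\cite{Yas19}. If $\bZ/p$ acts on $\bA^d$ by a single Jordan block, where
$4\leq d\leq p\leq d(d-1)/2$, then the quotient is canonical and not Cohen-Macaulay.
(See \cite{PRY26} for the analogous quotients by $\alpha_p$.) These singularities are
not isolated, and the isolated examples in the literature are much larger. Totaro's
cones \cite{Tot19} have dimension $2p+2$. Posva's quotients \cite{Pos25} have
dimension $p$, but their canonical sheaf is not invertible.

We will improve Yasuda's bound for every $p\geq 7$, reaching the optimal dimension
for $p=7,11,13$. We will also bring the dimension of isolated examples with invertible
canonical sheaf down from $2p+2$ to less than $\sqrt{2p}+1$. As in \cite{Kov18}, the
examples are cones over Fano varieties. Throughout, $k$ is an algebraically closed
field of characteristic $p$. See Definition~\ref{defs} for the terminology.

\begin{thm}\label{thm:main1}
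  Let $n\geq4$ be an integer such that
  \[
  n+1<p\leq \frac{n(n+3)}2,\qquad\text{and let}\qquad b=\frac{n(n+3)}2-p+1 .
  \]
  Then there is a klt Fano variety $X$ of dimension $n-1$ over $k$ with the following
  properties.
  \begin{enumerate}
  \item $\Cl(X)$ is generated by an ample Weil divisor $H$, and $-K_X\sim bH$.
  \item $H^2(X,\sO_X(-pH))\neq0$, so $pH$ violates Kodaira vanishing.
  \item If $n$ is even, then $X$ has only cyclic quotient singularities.
  \end{enumerate}
\end{thm}

In particular Kodaira vanishing fails for ample Weil divisors on Fano threefolds with
cyclic quotient singularities when $p=7,11,13$. It holds on klt del Pezzo surfaces in
these characteristics \cite{ABL22}. Our $X$ is singular. For smooth Fano varieties
violating Kodaira vanishing see \cite{Tot19}, where the dimension is $2p-1$ for odd
$p$, and the fourfold in characteristic $2$ of Waldron and Witaszek \cite{WW26}.

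The main result describes the cone over $(X,H)$.

\begin{thm}\label{thm:main2}
  Let $n\geq4$ and $n+1<p\leq n(n+3)/2$. Then there is an affine variety $Z$ of
  dimension $n$ over $k$ with the following properties.
  \begin{enumerate}
  \item $Z$ is factorial. In particular $\omega_Z$ is a line bundle.
  \item $Z$ has canonical singularities and admits a resolution. It is terminal if
    $p\neq n(n+3)/2-1$.
  \item $Z$ is not Cohen-Macaulay.
  \item If $n$ is even, then $Z$ has exactly one singular point, and its depth at
    that point is $2$.
  \end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
  Let $d(p)$ be the smallest dimension of a variety over $k$ that has canonical
  singularities and is not Cohen-Macaulay.
  \begin{enumerate}
  \item $d(7)=d(11)=d(13)=4$, and the minimum is attained by an isolated factorial
    singularity.
  \item $d(p)\leq\big\lceil(\sqrt{8p+9}-3)/2\big\rceil$ for every $p\geq11$.
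  \item For every $p\geq7$ there is an isolated, factorial, terminal singularity of
    dimension less than $\sqrt{2p}+1$ which has a resolution and is not $S_3$.
  \end{enumerate}
\end{cor}

The bound in (ii) is smaller than Yasuda's by $2$. The dimensions of canonical
non-Cohen-Macaulay examples for the first few primes compare as follows.

\begin{center}
  \begin{tabular}{l|cccccc}
    $p$ & $7$ & $11,13$ & $17,19$ & $23$ & $29,31$ & $37,41,43$\\ \hline
    \cite{Yas19} & 5&6&7&8&9&10\\
    Theorem~\ref{thm:main2} & 4&4&5&6&7&8\\ \hline
    isolated, \cite{Pos25} & $p$&$p$&$p$&$p$&$p$&$p$\\
    isolated, Theorem~\ref{thm:main2} & 4&4&6&6&8&8
  \end{tabular}
\end{center}

The closest earlier construction is Posva's. He divides affine space by the vector
field $\sum x_i^2\partial_{x_i}$, and suggests that other vector fields might give
better bounds \cite{Pos25}. We project this field to the hyperplane $\sum x_i=0$ in
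$\bA^{n+1}$ and let it act on the symmetric functions. It remains $p$-closed and
of degree $1$, while the coordinates now have degrees $2,3,\dots,n+1$. The sum of these
degrees is the bound $n(n+3)/2$, and the absence of functions of degree $1$ makes the
quotient factorial.

We do not determine $d(p)$ for $p\geq17$, and we do not know whether $d(p)$ tends to
infinity with $p$. The construction raises a more precise question: is every
$n$-dimensional klt singularity in characteristic $p>n(n+3)/2$ Cohen-Macaulay?

\section{Non-Cohen-Macaulay singularities via $p$-closed vector fields}

\begin{defn}\label{defs}
  We use \emph{terminal}, \emph{canonical}, \emph{klt} and \emph{lc} as in
  \cite[2.8]{Kol13}. The \emph{log discrepancy} of a divisor is its discrepancy plus
  $1$. A normal projective variety $X$ is \emph{Fano} if $-K_X$ is $\bQ$-Cartier and
  ample. An ample $\bQ$-Cartier Weil divisor $A$ on $X$ \emph{violates Kodaira
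  vanishing} if $H^i(X,\sO_X(-A))\neq0$ for some $i<\dim X$.

  A variety has \emph{cyclic quotient singularities} if it is \'etale locally of the
  form $\bA^m/\mu_\nu$ for a diagonal action of the group scheme $\mu_\nu$. We allow
  $p$ to divide $\nu$. Such singularities are toric, hence klt and Cohen-Macaulay.
\end{defn}

\begin{say}\label{say:bergh}
  We will need the following result of Bergh \cite[\S1]{Ber17}. A variety which is
  \'etale locally the quotient of a smooth variety by a finite diagonalizable group
  scheme has a resolution of singularities that is functorial for smooth morphisms.
  This resolution is induced by stacky blow-ups, so it is projective. By
  functoriality it is equivariant for automorphisms and is an isomorphism over the
  smooth locus.
\end{say}

\begin{say}\label{say:setup}
  Let $R$ be a graded polynomial ring over $k$ in $n\geq4$ variables, each of degree
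  at least $2$, and let $w$ be the sum of their degrees. Let $D$ be a homogeneous
  $k$-derivation of $R$ of degree $1$, viewed as a vector field on $Y=\Spec R$. In
  this section we assume that
  \begin{enumerate}
  \item the zero locus of $D$ has codimension at least $2$,
  \item $D^p=hD$ for some $h\in R$, and
  \item $h$ does not vanish at any zero of $D$ other than the origin.
  \end{enumerate}
  Then $h\in R_{p-1}$, and $Dh=0$ because $D$ commutes with $D^p$. Put
  \[
  S=\ker D,\qquad Z=\Spec S,\qquad X=\Proj S,\qquad b=w-p+1 .
  \]
  The ring $S$ is normal and graded, and it contains $R^p$. So $\pi:Y\to Z$ is a
  finite homeomorphism. Let $o=\pi(0)$ be the vertex of $Z$. The operator
  \[
  \Phi=D^{p-1}-h
  \]
  satisfies $D\Phi=\Phi D=0$. Thus it is an $S$-linear map $R\to S$ of degree $p-1$.
\end{say}

The arguments in the rest of this section are versions of known ones. Class groups of
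rings such as $S$ were studied by Samuel \cite{Sam64}, canonical classes by Rudakov
and Shafarevich \cite{RS76}, and depth by Aramova and Avramov \cite{AA86}. We give
proofs because we need the graded statements, and because $h$ need not be zero.

\begin{lem}\label{lem:local}
  Let $y\in Y$ be a closed point at which $D$ does not vanish, and let $x=\pi(y)$.
  \begin{enumerate}
  \item $Z$ is smooth at $x$, and the image of $\fm_x/\fm_x^2\to\fm_y/\fm_y^2$ is the
    kernel of the functional $g\mapsto (Dg)(y)$.
  \item $\Hom_{S_x}(R_y,S_x)$ is a free $R_y$-module with generator $\Phi$.
  \item The sequence $R_y\xrightarrow{D}R_y\xrightarrow{\Phi}S_x\to0$ is exact.
  \end{enumerate}
\end{lem}

\begin{proof}
  Choose $u\in\fm_y$ such that $Du$ is a unit, and let $\partial=(Du)^{-1}D$. By
  Hochschild's formula $\partial^p$ is a multiple of $\partial$. Since $\partial u=1$
  we get $\partial^p=0$. Hence $1,u,\dots,u^{p-1}$ is a basis of $R_y$ over $S_x$
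  \cite[25.5, 27.3]{Mat86}. By flat descent $S_x$ is regular. Also
  $R_y/\fm_xR_y\simeq k[u]/(u^p)$, so the image in (i) is a hyperplane. It lies in the
  given kernel, which proves (i).

  Since $\partial=d/du$, every $S_x$-linear endomorphism of $R_y$ is uniquely of the
  form $\sum_{i<p}\partial^i\circ g_i$ with $g_i\in R_y$. By a triangular change of
  basis it is also uniquely of the form $\psi=\sum_{i<p}D^i\circ g_i$. We have
  \[
  D\psi=D\circ(g_0+hg_{p-1})+\sum_{i=1}^{p-2}D^{i+1}\circ g_i .
  \]
  So $\psi$ takes values in $S_x$ if and only if $\psi=\Phi\circ g_{p-1}$. This
  proves (ii).

  Applying (ii) to a projection $R_y\to S_x$ shows that $\Phi$ is surjective. Now
  $\ker\Phi$ and its submodule $D(R_y)=(Du)\cdot\bigoplus_{i\leq p-2}S_xu^i$ are both
  direct summands of $R_y$ of rank $p-1$. Therefore they are equal.
\end{proof}

\begin{prop}\label{prop:ufd}
  $S$ is a unique factorization domain, and $\omega_S\simeq S(-b)$ as graded modules.
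\end{prop}

\begin{proof}
  The class group of $S$ is generated by homogeneous primes $\fp$ of height one. The
  prime of $R$ over such a $\fp$ is generated by an irreducible homogeneous
  polynomial $g$. If $Dg=0$, then $\fp=gS$. If $Dg\neq0$, then $g$ does not divide
  $Dg$, because the quotient would lie in $R_1=0$. The Leibniz rule then shows that
  the multiplicity of $g$ in every nonzero element of $S$ is divisible by $p$, and so
  $\fp=g^pS$. Thus $S$ is factorial, and $\omega_S\simeq S(-b')$ for some $b'$.

  The map $R(1-p)\to\Hom_S(R,S)$, $g\mapsto\Phi\circ g$, is a map of reflexive
  $S$-modules. It is an isomorphism in codimension $1$ by Lemma~\ref{lem:local}, so it
  is an isomorphism. By duality for $\pi$,
  \[
  R(-w)\simeq\omega_R\simeq\Hom_S(R,\omega_S)\simeq R(1-p-b'),
  \]
  and hence $b'=b$.
\end{proof}

\begin{prop}\label{prop:coh}
  $H^{2i}(X,\sO_X(-ip))\neq0$ whenever $0\leq2i\leq n-1$. In particular $Z$ is not
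  Cohen-Macaulay.
\end{prop}

\begin{proof}
  The complex
  \[
  0\to S\to R\xrightarrow{\ D\ }R(1)\xrightarrow{\ \Phi\ }S(p)\to0
  \]
  is exact wherever $D$ does not vanish, by Lemma~\ref{lem:local}. It is also exact
  wherever $h$ is invertible. Indeed $\Phi(1)=-h$, and if $\Phi(g)=0$, then
  $g=D(h^{-1}D^{p-2}g)$. So it is exact on $Z\setminus\{o\}$. Writing $\sR(m)$ for the
  sheaf on $X$ associated to $R(m)$, we obtain exact sequences
  \[
  0\to\sO_X(m)\to\sR(m)\to\sR(m+1)\to\sO_X(m+p)\to0\qquad(m\in\bZ).
  \]
  Since $R$ is a polynomial ring, $H^0(X,\sR(m))=R_m$ and $H^j(X,\sR(m))=0$ for
  $0<j<n-1$. Hence the composite of the two connecting maps,
  \[
  H^j(X,\sO_X(m+p))\to H^{j+2}(X,\sO_X(m)),
  \]
  is injective for $0<j\leq n-3$. It is also injective for $j=0$ and $m=-p$, because
  $R_{1-p}=0$. Starting with $1\in H^0(X,\sO_X)$ we obtain the required classes.

  Finally, $H^2(X,\sO_X(-p))$ is a graded piece of the local cohomology module
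  $H^3_o(Z,\sO_Z)$, and $3<n$.
\end{proof}

\section{The construction of the vector field}\label{sec:constr}

\noindent
Let $n\geq4$ and $N=n+1$, and assume that $p>N$. Let
\[
P=k[r_1,\dots,r_N]/(r_1+\dots+r_N),\qquad s_j=\sum_i r_i^j,\qquad q=s_2/N .
\]
Since $p>N$, the invariants of the symmetric group form the polynomial ring
\[
R=P^{\fS_N}=k[s_2,\dots,s_N],\qquad\text{with}\qquad w=2+\dots+N=\frac{n(n+3)}2 .
\]
A closed point $y$ of $Y=\Spec R$ is an unordered $N$-tuple of elements of $k$ with
sum zero. We call these elements the \emph{roots} of $y$. The formulas
\[
D(r_i)=r_i^2-q,\qquad E(r_i)=r_i
\]
define $\fS_N$-invariant derivations of $P$, and hence derivations of $R$, of degrees
$1$ and $0$. The Euler field $E$ vanishes only at the origin of $Y$. The field $D$ is
classical: it is the gradient of $s_3/3$, one of the basic vector fields tangent to
the discriminant of type $A_n$ \cite{Arn76}.

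\begin{lem}\label{lem:zeros}
  Let $y\neq0$ be a closed point of $Y$. Then $D(y)$ is a multiple of $E(y)$ if and
  only if $y$ has exactly two distinct roots. Suppose that these are $\alpha$ and
  $\beta$, with multiplicities $a\geq a'$, and let
  \[
  c=\alpha+\beta,\qquad J=\{j\mid 2\leq j\leq a\}\cup\{-j\mid 2\leq j\leq a'\}.
  \]
  \begin{enumerate}
  \item $D-cE$ vanishes at $y$, and $c=0$ if and only if $a=a'$.
  \item $D-cE$ acts on the conormal space at $y$ of the $\bG_m$-orbit of $y$ with the
    $n-1$ nonzero eigenvalues $j(\alpha-\beta)$, $j\in J$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For any $c\in k$ and $1\leq j\leq N$ we have
  \[
  (D-cE)(s_j)=j\sum_i r_i^{j-1}(r_i^2-cr_i-q).
  \]
  The integers $j$ and the multiplicities of the roots are nonzero in $k$. So by the
  Vandermonde determinant, $D-cE$ vanishes at $y$ if and only if every root of $y$ is
  a root of $T^2-cT-q(y)$. A nonzero $y$ has at least two distinct roots, so in this
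  case it has exactly two. Conversely, if it has exactly two, then
  $a\alpha+a'\beta=0$. Multiplying by $\alpha+\beta$ gives $q(y)=-\alpha\beta$, so
  $c=\alpha+\beta$ works. As $\alpha\neq0$ and $a'c=(a'-a)\alpha$, we get (i).

  For (ii), order the roots so that $\alpha$ comes first. The map
  $\Spec P^{\fS_a\times\fS_{a'}}\to Y$ is \'etale at the corresponding point, so we
  may compute on its source. This is an affine space with coordinates
  \[
  \bar r=\frac1a\sum_{i\leq a}r_i,\qquad u_j=\sum_{i\leq a}(r_i-\bar r)^j\quad
  (2\leq j\leq a),\qquad u'_j\quad(2\leq j\leq a'),
  \]
  where the $u'_j$ are formed in the same way from the last $a'$ variables. The orbit
  is locally defined by the vanishing of all the $u_j$ and $u_j'$. For $i\leq a$ we
  have
  \[
  D(r_i-\bar r)=2\bar r\,(r_i-\bar r)+(r_i-\bar r)^2-u_2/a,
  \]
  and therefore
  \[
  (D-cE)(u_j)=j\big((2\bar r-c)u_j+u_{j+1}-u_2u_{j-1}/a\big).
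  \]
  Here $u_1=0$, and $u_{a+1}\in(u_2,\dots,u_a)^2$ for reasons of degree. So the
  action on the classes of the $u_j$ is triangular, with diagonal entries
  $j(2\alpha-c)=j(\alpha-\beta)$. In the same way the $u'_j$ contribute the
  eigenvalues $j(\beta-\alpha)$.
\end{proof}

Thus for even $n$ the only zero of $D$ is the origin. For odd $n$ the zeros are the
origin and the points of the curve $\Gamma=\bG_m\cdot(1,\dots,1,-1,\dots,-1)$.

\begin{prop}\label{prop:closed}
  The pair $(R,D)$ satisfies the assumptions of \eqref{say:setup}.
\end{prop}

\begin{proof}
  We have just verified (i). For (ii) we exhibit $n-1$ first integrals of $D$ in the
  fraction field $K$ of $P$. Since $D(r_i-r_j)=(r_i+r_j)(r_i-r_j)$ and $\sum r_i=0$,
  the derivation $D$ kills
  \[
  \kappa_i=\frac{(r_i-r_1)(r_2-r_3)}{(r_i-r_3)(r_2-r_1)}\quad(4\leq i\leq N)
  \qquad\text{and}\qquad\delta=\prod_{i<j}(r_i-r_j).
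  \]
  The $n$ elements $r_2-r_1,\ r_3-r_1,\ \kappa_4,\dots,\kappa_N$ generate $K$ over
  $k$, so the $d\kappa_i$ are linearly independent over $K$. Furthermore
  $E\kappa_i=0$, while $E\delta=\binom N2\delta\neq0$. So $d\delta$ is not in their
  span. It follows that the $k$-derivations of $K$ that kill these $n-1$ functions
  are the multiples of $D$. One such derivation is $D^p$, so $D^p=hD$ for some
  $h\in K$.

  We have $h\,D(s_j)=D^p(s_j)\in R$ for all $j$. Hence $h$ is a rational function on
  $Y$ which is regular outside the zero locus of $D$. By (i), $h\in R$.

  For (iii), let $y\neq0$ be a zero of $D$. By Lemma~\ref{lem:zeros}, $D$ has a
  nonzero eigenvalue $\lambda$ on $\fm_y/\fm_y^2$. Then $\lambda^p=h(y)\lambda$, and
  so $h(y)\neq0$.
\end{proof}

\begin{rem}
  The definition of $D$ also makes sense for $n=2$. Taking $p=n(n+3)/2=5$, the
  quotient is the rational double point $x^2+y^3+z^5=0$ of type $E_8$. The varieties
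  $Z$ may be regarded as its higher-dimensional analogues.
\end{rem}

\section{A Fano variety and the singularities of its cone}

\noindent
From now on $n\geq4$ and $n+1<p\leq w=n(n+3)/2$, so that $b\geq1$. We apply
\eqref{say:setup} to the derivation $D$ of Section~\ref{sec:constr}. To find the
discrepancies of $Z$ we will use a partial resolution, whose singularities are
governed by the stabilizers of the $\bG_m$-action. We compute these first.

\begin{say}\label{say:slice}
  Let $y\in Y$ be a closed point at which $D$ does not vanish, and let $x=\pi(y)$.
  Let $S'$ be the graded ring obtained from $S$ by inverting all homogeneous elements
  that do not vanish at $x$, and let $\fp\subset S'$ be the ideal of the orbit of $x$.
  Then $S'/\fp=k[f,f^{-1}]$ for a homogeneous $f\in S'$ of some degree $\nu>0$, and
  the stabilizer of $x$ is $\mu_\nu$. Since $Z$ is smooth along the orbit, $\fp$ is
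  generated by homogeneous elements $z_1,\dots,z_{n-1}$ for which the maps
  \begin{equation}\label{eq:slice}
    k[f,f^{-1},z_1,\dots,z_{n-1}]/(z_1,\dots,z_{n-1})^l\longrightarrow S'/\fp^l
  \end{equation}
  are isomorphisms for all $l$. Let $d_i=\deg z_i$. The space $\fm_x/\fm_x^2$ is
  graded by $\bZ/\nu$. It has the basis $f-f(x),z_1,\dots,z_{n-1}$, whose degrees are
  $0,d_1,\dots,d_{n-1}$.
\end{say}

\begin{lem}\label{lem:weights}
  In the situation of \eqref{say:slice} the following hold.
  \begin{enumerate}
  \item Suppose that $y$ has at least three distinct roots. Then
    $\nu=\gcd\{j\mid s_j(y)\neq0\}$. Modulo $\nu$, the list $0,d_1,\dots,d_{n-1}$
    contains, with multiplicities, the list obtained from $2,\dots,N$ by deleting one
    entry congruent to $-1$.
  \item Suppose that $y$ has exactly two distinct roots, and let $J$ be as in
    Lemma~\ref{lem:zeros}. Then $\nu=p$, and there is a $\gamma\in\bF_p^\times$ such
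    that the $d_i$ are congruent modulo $p$ to the numbers $\gamma j$, $j\in J$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $\nu_0=\gcd\{j\mid s_j(y)\neq0\}$, so that $\nu_0\leq N<p$. Since
  $R^p\subset S\subset R$, either $\nu=\nu_0$ or $\nu=p\nu_0$. Now $p$ divides $\nu$
  if and only if $(Eg)(x)=0$ for all $g\in S$. By Lemma~\ref{lem:local}(i) this means
  that $E(y)$ and $D(y)$ are proportional. So Lemma~\ref{lem:zeros} gives $\nu=\nu_0$
  in case (i) and $\nu=p\nu_0$ in case (ii).

  In case (i), the space $\fm_y/\fm_y^2$ is also graded by $\bZ/\nu$, with the basis
  $s_j-s_j(y)$ of degrees $2,\dots,N$. The functional $g\mapsto(Dg)(y)$ vanishes on
  every graded piece except the one of degree $-1$. Its kernel is a graded quotient
  of $\fm_x/\fm_x^2$ by Lemma~\ref{lem:local}(i). This proves (i).

  In case (ii) we have $c=\alpha+\beta\neq0$, because $D(y)\neq0$. Thus
  $s_2(y)=-N\alpha\beta$ and $s_3(y)=a\alpha(\alpha^2-\beta^2)$ are nonzero. So
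  $\nu_0=1$ and $\nu=p$. The eigenvalues of $E$ on $\fm_x/\fm_x^2$ are
  $0,d_1,\dots,d_{n-1}$ modulo $p$. By Lemma~\ref{lem:local}(i) this space surjects
  onto the conormal space of the orbit of $y$. On $S$ we have $E=-c^{-1}(D-cE)$. So by
  Lemma~\ref{lem:zeros} the $n-1$ nonzero elements $\gamma j$, where
  $\gamma=(\beta-\alpha)/c$, occur among the eigenvalues. They must be the $d_i$, and
  in particular $\gamma\in\bF_p^\times$.
\end{proof}

\begin{say}\label{say:blowup}
  Let $\phi:Z'\to Z$ be the blow-up of the vertex defined by the grading, that is,
  \[
  Z'=\Spec_X\bigoplus_{m\geq0}\sO_X(m).
  \]
  For homogeneous $g\in S$ of positive degree, the part of $Z'$ over
  $\{g\neq0\}\subset X$ is $Z'_g=\Spec\,(S_g[t])_0$, where $t$ is a variable of degree
  $-1$. The morphism $\phi$ is projective and is an isomorphism over
  $Z\setminus\{o\}$. Its exceptional locus is the zero section $F\simeq X$. If $n$ is
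  odd, we write $\xi\in F$ for the point corresponding to the orbit $\pi(\Gamma)$.
\end{say}

\begin{lem}\label{lem:canonical-class}
  The group $\Cl(X)$ is generated by an ample $\bQ$-Cartier Weil divisor $H$ such
  that $\sO_X(m)\simeq\sO_X(mH)$ for all $m$. Moreover $K_X\sim-bH$, and
  \begin{equation}\label{eq:crepant}
    K_{Z'}+F=\phi^*K_Z+bF .
  \end{equation}
\end{lem}

\begin{proof}
  The points with exactly two distinct roots form finitely many orbits. Any integer
  greater than $1$ fails to divide at least two of $2,3,4,5$. So by
  Lemma~\ref{lem:weights}, outside a subset of codimension at least $2$ the variety
  $Z$ is smooth and $\nu=1$. Over the corresponding open subset of $X$ we locally
  have $S_g=(S_g)_0[\tau,\tau^{-1}]$ with $\deg\tau=1$. In other words,
  $Z\setminus\{o\}\to X$ is a $\bG_m$-torsor there. The sheaves $\sO_X(m)$ are
  reflexive, so they are of the form $\sO_X(mH)$ with $H$ ample and $\bQ$-Cartier.
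  Furthermore $\Cl(X)/\bZ H\simeq\Cl(Z)=0$ by Proposition~\ref{prop:ufd}.

  By the same proposition, $\omega_Z$ is generated by an $n$-form of degree $b$. On
  the above charts it can be written as $\tau^b\,\theta\wedge d\tau/\tau$, where
  $\theta$ is a local generator of $\omega_X$. This gives $K_X\sim-bH$. It also gives
  \eqref{eq:crepant}, since $\tau$ is a local equation of $F$ on $Z'$.
\end{proof}

\begin{lem}\label{lem:charts}
  The pair $(Z',F)$ has the following local structure.
  \begin{enumerate}
  \item At the point of $F$ determined by a point $x$ as in \eqref{say:slice}, it is
    \'etale locally isomorphic to
    $\big(\Spec k[z_1,\dots,z_{n-1},t],\ \{t=0\}\big)/\mu_\nu$, where the weights are
    $d_1,\dots,d_{n-1},-1$. This action is free in codimension $1$.
  \item Let $n$ be odd and $V'=\{h=1\}\subset Z$. Then $V'$ has isolated terminal
    cyclic quotient singularities, and $Z'_h=(V'\times\bA^1)/\mu_{p-1}$. The open set
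    $Z'_h$ contains $\pi(\Gamma)\cup\{\xi\}$, and $2F$ is Cartier at $\xi$.
  \end{enumerate}
  Consequently $(Z',F)$ is lc, $X$ is klt, and $Z\setminus\{o\}$ is terminal.
\end{lem}

\begin{proof}
  For (i), adjoin $t$ to both sides of \eqref{eq:slice} and take the parts of degree
  $0$. This shows that the morphism from a neighborhood of the point to the spectrum
  of
  \[
  k[f,f^{-1},z_1,\dots,z_{n-1},t]_0\simeq k[z_1,\dots,z_{n-1},t]^{\mu_\nu}
  \]
  induces an isomorphism of complete local rings, compatible with the divisors. So it
  is \'etale at the point. The generic stabilizer of $\bG_m$ on $Z$ is trivial, hence
  $\gcd(\nu,d_1,\dots,d_{n-1})=1$. Thus the action is free in codimension $1$.

  For (ii), note that $V=\{h=1\}\subset Y$ is smooth and transversal to the orbits,
  because $Eh=-h$. The field $D$ is tangent to $V$ and satisfies $D^p=D$ there, so it
  defines an action of $\mu_p$ on $V$. The operator $-\Phi$ induces a retraction
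  $R/(h-1)\to S/(h-1)$ which fixes every function killed by $D$. Hence
  $V/\mu_p=V'$. The action is free outside the finite set $V\cap\Gamma$, and it can be
  linearized \'etale locally at each point of this set. By Lemma~\ref{lem:zeros} the
  weights there are nonzero and form $(n-1)/2\geq2$ pairs of opposite weights. So
  $V'$ is terminal by the Reid-Tai criterion. (This is a toric statement, valid for
  $\mu_p$; see \cite[\S1]{Tot24}.)

  The description of $Z'_h$ holds because $\deg h=p-1$. This open set contains
  $\pi(\Gamma)\cup\{\xi\}$ by Proposition~\ref{prop:closed}. The stabilizer in
  $\mu_{p-1}$ of a point over $\xi$ is $\{\pm1\}$, so $t^2$ is \'etale locally an
  equation of $2F$. This proves (ii).

  The last assertion is clear on the toric charts of (i). In (ii), the group
  $\mu_{p-1}$ has order prime to $p$ and acts freely in codimension $1$ on both $V'$
  and $V'\times\bA^1$. So the klt property of $V'$ and the lc property of
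  $(V'\times\bA^1,V'\times\{0\})$ descend to the quotients \cite[2.43]{Kol13}.
  Finally, $Z\setminus\{o\}$ is smooth away from $\pi(\Gamma)$, and near $\pi(\Gamma)$
  it has the \'etale cover $V'\times\bG_m$.
\end{proof}

\begin{thm}\label{thm:canonical}
  $Z$ has canonical singularities and admits a resolution.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:charts} it suffices to consider divisors $G$ over $Z$ with center
  $o$. Write $A$ for log discrepancies. By \eqref{eq:crepant},
  \begin{equation}\label{eq:logdisc}
    A_Z(G)=A_{(Z',F)}(G)+b\ord_GF\ \geq\ b\ord_GF\ >\ 0 .
  \end{equation}
  Since $K_Z$ is Cartier, $A_Z(G)$ is an integer, and so $A_Z(G)\geq1$.

  If $n$ is even, then $Z'$ has cyclic quotient singularities and \eqref{say:bergh}
  resolves it. If $n$ is odd, first use \eqref{say:bergh} to obtain a
  $\mu_{p-1}$-equivariant resolution $\widetilde V\to V'$, and replace $Z'_h$ by
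  $(\widetilde V\times\bA^1)/\mu_{p-1}$. This changes $Z'_h$ only along
  $\pi(\Gamma)\cup\{\xi\}$, which is closed in $Z'$. So it defines a proper birational
  modification of $Z'$, and \eqref{say:bergh} applies to the result.
\end{proof}

\begin{thm}\label{thm:terminal}
  If $b\geq3$, then $Z$ is terminal.
\end{thm}

\begin{proof}
  Suppose not. Then some divisor $G$ with center $o$ has $A_Z(G)=1$. If the center of
  $G$ on $Z'$ were $\xi$, then \eqref{eq:logdisc} and Lemma~\ref{lem:charts}(ii) would
  give $A_Z(G)\geq b/2>1$. So the center passes through a point as in
  Lemma~\ref{lem:charts}(i).

  The toric divisors over that chart correspond to the primitive vectors $v$ with
  non-negative entries in the lattice
  $\bZ^n+\bZ\cdot\frac1\nu(-d_1,\dots,-d_{n-1},1)$. By \eqref{eq:crepant} the log
  discrepancy over $Z$ of such a divisor is the positive integer
  $v_1+\dots+v_{n-1}+bv_n$. On a toric resolution, the center of $G$ lies in a toric
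  divisor with $v_n>0$, and $A_Z(G)$ is at least the log discrepancy of that divisor.
  So some $v$ with $v_n=e/\nu>0$ has log discrepancy $1$. All its entries are less
  than $1$. Writing $\{\ \}$ for the fractional part, we obtain
  \begin{equation}\label{eq:age}
    \frac{be}\nu+\sum_{i=1}^{n-1}\Big\{\frac{-ed_i}\nu\Big\}=1,\qquad 0<e<\nu .
  \end{equation}

  Suppose first that $y$ has at least three distinct roots. By
  Lemma~\ref{lem:weights}(i) the left side of \eqref{eq:age} is at least
  \[
  \frac{(b-1)e}\nu+\sum_{j=2}^N\Big\{\frac{-ej}\nu\Big\}.
  \]
  Let $m$ be the order of $e/\nu$ in $\bQ/\bZ$, so that $2\leq m\leq N$. There are two
  distinct integers in $\{2,\dots,N\}$ which are not divisible by $m$ but whose sum
  is. Take $3,5$ if $m$ is $2$ or $4$, take $2,4$ if $m=3$, and take $2,m-2$ if
  $m\geq5$. These two already contribute $1$ to the sum, which is a contradiction.

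  So $y$ has exactly two distinct roots, and $\nu=p$. For $j\in J$ let
  $\rho_j\in\{1,\dots,p-1\}$ be the residue of $-e\gamma j$. By
  Lemma~\ref{lem:weights}(ii), equation \eqref{eq:age} becomes
  \begin{equation}\label{eq:residues}
    be+\sum_{j\in J}\rho_j=p .
  \end{equation}
  If $a'\geq2$, then $\rho_2+\rho_{-2}=p$, which is impossible. Hence $a'=1$ and
  $J=\{2,\dots,n\}$.

  Let $n=4$. Then $(p,b)$ is $(7,8)$ or $(11,4)$, and \eqref{eq:residues} rules out
  the first pair. For the second, the $\rho_j$ are distinct, so their sum is at least
  $6$. Thus $e=1$ and $\rho_2+\rho_3+\rho_4=7$. This sum is congruent to $3\rho_3$
  modulo $11$. So $\rho_3=6$ and $\rho_2+\rho_4=1$, which is absurd.

  Let $n\geq5$. By \eqref{eq:residues}, $\rho_i+\rho_j<p$ for distinct $i,j\in J$.
  So the congruences $\rho_5\equiv\rho_2+\rho_3$ and
  $\rho_2+\rho_5\equiv\rho_3+\rho_4$ are equalities, and therefore $\rho_4=2\rho_2$.
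  Since $2\rho_3<\rho_3+\rho_5<p$, the congruence $2\rho_3\equiv\rho_2+\rho_4$ is an
  equality too. Likewise $\rho_j=\rho_{j-2}+\rho_2$ for $5\leq j\leq n$. It follows
  that $\rho_j=\lambda j$ for all $j\in J$, where $\lambda=\rho_3-\rho_2$ is a
  positive integer. Thus $\sum\rho_j=\lambda(w-N)$. As $2(w-N)\geq w\geq p$, we must
  have $\lambda=1$. Substituting $p=w-b+1$ in \eqref{eq:residues} now gives
  \[
  b(e+1)=n+2 .
  \]
  So $b<p$, and $b$ divides $(n+1)(n+2)-2b=2p$. This contradicts $b\geq3$.
\end{proof}

\begin{rem}
  The assumption $b\geq3$ cannot be dropped. For $n=4$ and $p=13$ we have $b=2$. At a
  point with multiplicities $(4,1)$ we find $\gamma=6$, and $e=2$ solves
  \eqref{eq:residues}, since $2\cdot2+2+3+4=13$. So this fourfold is canonical but
  not terminal. The fourfolds in characteristics $7$ and $11$ are terminal.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
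  By Lemmas~\ref{lem:canonical-class} and \ref{lem:charts}, $X$ is a klt Fano variety
  satisfying (i) and (iii). Part (ii) follows from Proposition~\ref{prop:coh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
  Parts (i) and (iii) are Propositions~\ref{prop:ufd} and \ref{prop:coh}. The integer
  $w=n(n+3)/2$ is composite, so $b\geq2$, with equality only if $p=w-1$. Hence (ii)
  follows from Theorems~\ref{thm:canonical} and \ref{thm:terminal}.

  Let $n$ be even. Then $Z\setminus\{o\}$ is smooth by Lemmas~\ref{lem:local} and
  \ref{lem:zeros}. Since $X$ has cyclic quotient singularities, the sheaves
  $\sO_X(mH)$ are Cohen-Macaulay. Put $m=p(n-2)/2$. Serre duality \cite[5.71]{KM98}
  and Proposition~\ref{prop:coh} give
  \[
  H^1(X,\sO_X(m-b))^\vee\simeq H^{n-2}(X,\sO_X(-m))\neq0 .
  \]
  So $H^2_o(Z,\sO_Z)\neq0$. As $Z$ is normal, its depth at $o$ is $2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
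  Normal surfaces are Cohen-Macaulay, and so are klt threefolds over a perfect field
  of characteristic $p>5$ \cite{ABL22}. Hence (i) follows from
  Theorem~\ref{thm:main2} with $n=4$.

  For (ii), take the least $n$ with $n(n+3)/2\geq p$. Either $n=4$, or $n\geq5$ and
  $p>(n-1)(n+2)/2$. In both cases $p>n+1$, so Theorem~\ref{thm:main2} applies.

  For (iii), take the least even $n\geq4$ with $n(n+3)/2\geq p+2$. If $n\geq6$, then
  $(n-2)(n+1)\leq2p+2$, which gives $p>n+1$ and $(n-1)^2<2p$. These two inequalities
  also hold if $n=4$. Now apply Theorem~\ref{thm:main2}.
\end{proof}

\end{document}
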